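\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage{fullpage}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\TT}{{\mathbb{T}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\renewcommand{\SS}{{\mathbb{S}}}
\newcommand{\cK}{{\mathcal{K}}}
\newcommand{\hook}{{\lrcorner\,}}
\newcommand{\inv}{^{-1}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

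\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Contractible Orbits of Symplectic Circle Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we answer questions of Henigman and Karshon about the orbits of symplectic circle actions on closed manifolds. We show that an action can have a non-contractible orbit even though it has fixed points, all of them isolated. We also study free actions with contractible orbits. The second Betti numbers of their reduced spaces are exactly the integers greater than one, and all of these occur for actions in dimension eight. In dimension six, where the known reduced spaces were K3 surfaces, every finitely presented group occurs as the fundamental group of a reduced space.

The constructions resemble the setting of Tolman and Watts, who ask that the symplectic form be positive in the direction of the orbits, and do not ask that the reduced forms be K\"ahler.
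\end{abstract}

\maketitle

\section{Introduction}\label{s:introduction}

In this paper, we study how the orbits of a non-Hamiltonian symplectic circle action can sit inside a closed manifold, and which reduced spaces occur when all the orbits can be contracted. We build examples in three ways: from families of K3 surfaces, by twisting along a neck, and by capping off flat torus bundles.

Our starting point is a recent theorem of Henigman and Karshon \cite{HK}. For a symplectic action of a torus of dimension at least $n-1$ on a closed, connected $2n$-manifold, they prove that the following are equivalent: the action is Hamiltonian; it has a fixed point; its orbit maps are null-homotopic; all its orbits are contractible. For smaller tori, none of the last three conditions implies the first, by examples of McDuff \cite{Mc}, Kotschick \cite{Ko} and Tolman \cite{T}. Henigman and Karshon leave open whether the last two conditions remain equivalent: {\it Can a symplectic torus action on a closed, connected manifold have null-homotopic orbit maps, or even fixed points, and still have a non-contractible orbit?} They also observe that the known free circle actions with contractible orbits come from K3 surfaces, and show that a reduced space of such an action cannot have second Betti number one. This leads to their next questions: {\it What other reduced spaces occur? What can their second Betti numbers be?}

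We answer these questions as follows.
\begin{enumerate}
\item The second Betti numbers of the reduced spaces of free symplectic circle actions with contractible orbits are exactly the integers $b\geq 2$. All of them occur for actions on eight-manifolds (Theorem~\ref{t:betti}).
\item For actions on six-manifolds, the reduced space can have any finitely presented fundamental group, and any second Betti number $b\geq 14$ (Theorem~\ref{t:six}).
\item For each $m\geq2$, there is a symplectic circle action on a closed, connected six-manifold with a non-empty finite fixed set and an orbit that has order $m$ in the fundamental group (Theorem~\ref{t:orbits}). Consequently, null-homotopic orbit maps force contractible orbits for $k$-dimensional tori on $2n$-manifolds exactly if $k\geq n-1$ (Corollary~\ref{c:tori}).
\end{enumerate}
We do not determine the Betti numbers in each dimension separately. For actions on six-manifolds we prove that $b\geq4$, but the values $4\leq b\leq13$ remain undecided; so does the value $b=2$ in dimensions greater than eight.

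We now fix our terms. Let $\SS^1=\RR/\ZZ$ and $\TT^k=\RR^k/\ZZ^k$, and let $\xi_1,\dots,\xi_k$ be the vector fields that generate a $\TT^k$-action on $M$. The {\bf orbit map} of $x\in M$ is $t\mapsto t\cdot x$. An orbit is {\bf contractible} if its inclusion into $M$ is null-homotopic; for a free orbit, this just means that the orbit map is null-homotopic. Given an invariant closed two-form $\omega$, an invariant map $\Psi\colon M\to\TT^k$ is a {\bf moment map} if $\xi_j\hook\omega=-d\Psi_j$ for all $j$. The {\bf reduced spaces} of a free action are the quotients $\Psi\inv(s)/\TT^k$; in using this term, we assume that $\omega$ has been scaled so that there is a moment map with connected level sets.

A related setting is due to Tolman and Watts \cite{TW}. Given a circle action with generator $\xi$ and an invariant complex structure $J$, they say that the action {\bf tames} $\omega$ if $\omega(\xi,J\xi)>0$ away from the fixed set. They show that this one inequality, which makes the moment map increase along the flow of $-J\xi$, can replace the K\"ahler condition in reduction, cutting and blowing up. The gain is that the reduced forms can move in directions that K\"ahler geometry forbids. For example, let $X$ be an elliptic K3 surface with holomorphic two-form $\Omega$. Pull back a Hermitian line bundle of degree one from the base, and delete the zero section. If $\theta$ is the connection form and $\Psi$ is the logarithm of the norm, then $\Rea\Omega+d(\Psi\theta)$ is a symplectic form tamed by the action. The reduced class moves forever along a line, in a null direction orthogonal to itself, and the reduced volume is constant. By the Hodge index theorem, this cannot happen to a K\"ahler class. It is also exactly what is needed to close up the manifold by a unipotent monodromy.

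Our monodromies will not preserve a complex structure. Since $\omega(\xi,J\xi)=d\Psi(-J\xi)$, what our examples share with tame actions is that $\Psi$ is a submersion where the action is free. This separates the orbit directions from the rest.

\begin{lemma}\label{l:tame}
Let $\TT^k$ act freely on $M$, and let $\omega$ be an invariant closed two-form with a moment map $\Psi\colon M\to\TT^k$ that is a submersion. If the forms induced on the quotients $\Psi\inv(s)/\TT^k$ are symplectic, then $\omega$ is symplectic.
\end{lemma}

\begin{proof}
Let $Z$ lie in the kernel of $\omega$. Then $d\Psi_j(Z)=-\omega(\xi_j,Z)=0$ for all $j$, and so $Z$ is tangent to a level set. It projects into the kernel of the reduced form; hence $Z=\sum c_j\xi_j$. Therefore $0=Z\hook\omega=-\sum c_j\,d\Psi_j$, and so $Z=0$.
\end{proof}

\section{Tame Suspension}\label{s:suspension}

This section turns a family of symplectic manifolds over a torus into a free torus action. For circles, the construction is due to Fern\'andez, Gray and Morgan \cite{FGM}. Versions for tori appear in the theory of Poisson manifolds of compact type; see \cite{MT,Zw}. We give a proof of the case that we need, adapting Thurston's argument for symplectic fibrations \cite{Th}.

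\begin{proposition}\label{p:suspension}
Let $k\in\{1,2\}$, and let $p\colon N\to\TT^k$ be a smooth fibre bundle with closed, connected fibre $X$. If $k=2$, assume that $X$ is simply connected. Let $\sigma_s$ be a smooth family of symplectic forms on the fibres $N_s$. Assume that there exist monodromy-invariant classes $e_1,\dots,e_k\in H^2(X;\ZZ)$ such that
\begin{equation}\label{e:DH}
\frac{\partial[\sigma_s]}{\partial s_j}=e_j\quad\mbox{for all } j
\end{equation}
in local trivialisations. Then there exist a principal $\TT^k$-bundle $\pi\colon M\to N$ and an invariant symplectic form $\omega$ on $M$ so that the following hold.
\begin{enumerate}
\item The Euler classes of $M\to N$ restrict to $e_1,\dots,e_k$ on $X$.
\item The map $p\circ\pi$ is a moment map, and the reduced space at $s$ is $(N_s,\sigma_s)$.
\item The orbits of the $j$-th circle are contractible exactly if there exists $S\in\pi_2(X)$ with $e_i(S)=\delta_{ij}$ for all $i$.
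\end{enumerate}
\end{proposition}

\begin{remark}\label{r:converse}
Conversely, consider a free symplectic circle action on a closed, connected manifold $M$, with a moment map to $\SS^1$ whose level sets are connected. Then $N=M/\SS^1$ fibres over the circle, and \eqref{e:DH} holds by the Duistermaat--Heckman theorem \cite{DH}. The proof of Claim (3) below applies to any such action.
\end{remark}

The proof depends on the following lemma.

\begin{lemma}\label{l:extension}
In the situation of Proposition~\ref{p:suspension}, let $F_1,\dots,F_k$ be closed two-forms on $N$ that represent $e_1,\dots,e_k$ on the fibres. There exists $\sigma\in\Omega^2(N)$ that restricts to $\sigma_s$ on each $N_s$ and satisfies $d\sigma=\sum_j ds_j\wedge F_j$.
\end{lemma}

\begin{proof}
Let $U\subset\TT^k$ be a small open ball. Choose real-valued coordinates $s_j$ on $U$, and identify $p\inv(U)$ with $U\times X$. By \eqref{e:DH}, the class of the closed form $\sigma_s-\sum s_jF_j|_{N_s}$ does not depend on $s$. By Hodge theory, we can write this form as $\tau+d\lambda_s$, where $\tau\in\Omega^2(X)$ is closed and $\lambda_s\in\Omega^1(X)$ depends smoothly on $s$. Regard $\lambda_s$ as a one-form $\lambda$ on $U\times X$. Then $\sigma_U:=\tau+d\lambda+\sum s_jF_j$ has the required properties over $U$.

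Cover $\TT^k$ by finitely many such balls, let $\{\rho_U\}$ be a subordinate partition of unity, and set $\sigma':=\sum_U\rho_U\sigma_U$. This form restricts to $\sigma_s$ on $N_s$. Over any ball $V$ of the cover,
$$\chi:=d\sigma'-\sum_jds_j\wedge F_j=\sum_Ud\rho_U\wedge(\sigma_U-\sigma_V).$$
Both factors in each term lie in the ideal generated by the $ds_j$. If $k=1$, then $\chi=0$ and we are done. If $k=2$, then $\chi=ds_1\wedge ds_2\wedge\beta$ for a one-form $\beta$. Since $\chi$ is closed, $\beta$ is closed on each fibre. Since $X$ is simply connected, there is a smooth function $h$ on $N$ with $dh=\beta$ on each fibre. Take $\sigma:=\sigma'-h\,ds_1\wedge ds_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:suspension}]
Each $e_j$ extends to a class in $H^2(N;\ZZ)$. Indeed, in the Serre spectral sequence the obstructions lie in $H^2(\TT^k;H^1(X))$ and $H^3(\TT^k)$, and both groups vanish. Let $\pi\colon M\to N$ be a principal bundle with these Euler classes. Our sign convention is that a connection $(\theta_1,\dots,\theta_k)$ satisfies $d\theta_j=\pi^*F_j$, where $F_j$ represents the $j$-th Euler class. Let $\sigma$ be given by Lemma~\ref{l:extension}, and define
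$$\omega:=\pi^*\sigma+\sum_jds_j\wedge\theta_j.$$
This form is closed and invariant, $\xi_j\hook\omega=-ds_j$, and the reduced forms are the $\sigma_s$. By Lemma~\ref{l:tame}, $\omega$ is symplectic. This proves Claims (1) and (2).

Since $\pi_2(\TT^k)=0$, the fundamental group of a level set $M_s$ injects into $\pi_1(M)$. In the exact sequence $\pi_2(X)\to\pi_1(\TT^k)\to\pi_1(M_s)$, the first map is $\pm(e_1,\dots,e_k)$. Claim (3) follows.
\end{proof}

Next, we show that the second Betti number can always be increased.

\begin{corollary}\label{c:blowup}
Let $X$ be a reduced space of a free symplectic circle action with contractible orbits on a closed, connected manifold, with $\dim X\geq4$. Then a symplectic blow-up of $X$ at one point is also a reduced space of such an action.
\end{corollary}

\begin{proof}
Let $N\to\SS^1$, $\sigma_s$ and $e$ be as in Remark~\ref{r:converse}, and choose a section of $N$. Every symplectic vector bundle over a circle is trivial. Hence, by Darboux's theorem with parameters, a neighbourhood of the section is the product of $\SS^1$ with a small symplectic ball. Blow up each of these balls by the same amount. We obtain a bundle with fibre $\widehat X$, and fibrewise symplectic forms in the classes $q^*[\sigma_s]-\varepsilon\mathcal E$, where $q$ is the blow-down map, $\mathcal E$ is Poincar\'e dual to the exceptional divisor, and $\varepsilon$ is constant. So \eqref{e:DH} holds for $q^*e$. A sphere on which $e$ takes the value one can be moved off the ball. Now apply Proposition~\ref{p:suspension}.
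\end{proof}

We end the section with lower bounds. The first is due to Henigman and Karshon \cite{HK}.

\begin{proposition}\label{p:lower}
Let $X$ be a reduced space of a free symplectic circle action with contractible orbits on a closed, connected manifold. Then $b_2(X)\geq2$. If $\dim X=4$, then $b_2(X)\geq4$.
\end{proposition}

\begin{proof}
Let $\varphi$ be the monodromy of $N\to\SS^1$ on $H^2(X;\RR)$, and let $a$ be the class of the reduced form. By Remark~\ref{r:converse}, $e\neq0$ and, for a suitable direction of the loop, $\varphi(a)=a+e$. Moreover, $\varphi$ fixes $e$ and $c_1:=c_1(X)$, because these classes extend to $N$. Thus $a$ and $e$ are linearly independent.

Now assume that $\dim X=4$, so that $\varphi$ preserves the intersection form. Every class $x$ fixed by $\varphi$ satisfies $x\cdot a=x\cdot(a+e)$, and so $x\cdot e=0$. In particular, $e\cdot e=0$. Since $a\cdot a=(a+e)\cdot(a+e)$, we also have $a\cdot e=0$. Thus $a\cdot a>0$ and $a^\perp$ is indefinite; hence $b^+\geq2$ and $b^-\geq1$. If $b_2(X)=3$, then the signature is $1$ and $e^\perp=\spn(a,e)$. Since $c_1$ is fixed, it is a multiple of $e$, and so $c_1^2=0$. But $c_1^2=2\chi(X)+3$ is odd.
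\end{proof}

\section{Tame Families of K3 Surfaces}\label{s:K3}

In this section, we show that the bound $b_2\geq2$ is the only restriction on the second Betti number.

\begin{theorem}\label{t:betti}
For every integer $b\geq2$, there exists a free symplectic circle action with contractible orbits on a closed, connected eight-dimensional symplectic manifold whose reduced spaces have second Betti number $b$.
\end{theorem}

\begin{remark}\label{r:products}
By taking products with $\CC\PP^j$, on which the circle acts trivially, we obtain every $b\geq3$ in every even dimension greater than eight.
\end{remark}

We will construct a free $\TT^2$-action whose reduced spaces are K3 surfaces, and then reduce by only one of the two circles. The Torelli theorem was first used for such a purpose by Kotschick \cite{Ko}; families over the two-torus were constructed by Zwaan \cite{Zw}. The new point is the choice of monodromy. In the direction that we do not reduce, it must commute with the other monodromy, and yet leave only two classes invariant.

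Let $\Lambda=U^3\oplus E$ be the K3 lattice, where $U$ is the hyperbolic plane and $E=E_8(-1)^2$. A {\bf root} is an element $\delta\in\Lambda$ with $\delta\cdot\delta=-2$. Let $\cK$ be the manifold of pairs $([\Omega],\kappa)\in\PP(\Lambda_\CC)\times\Lambda_\RR$ such that
$$\Omega\cdot\Omega=0,\qquad\Omega\cdot\overline\Omega>0,\qquad\kappa\cdot\Omega=0,\qquad\kappa\cdot\kappa>0,$$
and no root is orthogonal to both $\Omega$ and $\kappa$. We use the Torelli theorem and the surjectivity of the period map in the following form; see \cite[Chapter VIII]{BHPV}.

\begin{theorem}\label{t:torelli}
There is a smooth family of marked K3 surfaces over $\cK$ whose fibre over $([\Omega],\kappa)$ has $H^{2,0}=\CC\,\Omega$ and has $\kappa$ as a K\"ahler class. The action of $\OO(\Lambda)$ on $\cK$ lifts to a smooth action on the family. Each $\gamma\in\OO(\Lambda)$ maps fibres biholomorphically to fibres and, in terms of the markings, carries $x\in\Lambda$ to $\gamma x$.
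\end{theorem}

Let $e_j,f_j$ be the standard basis of the $j$-th copy of $U$, so that $e_j\cdot f_j=1$ and $e_j\cdot e_j=f_j\cdot f_j=0$. Define endomorphisms $A_1$ and $A_2$ of $U^3$ by the following table.
\begin{equation}\label{e:table}
\begin{array}{c|cccccc}
x&e_1&e_2&e_3&f_1&f_2&f_3\\ \hline
A_1x&0&0&e_2&-e_3&2e_3-f_3&e_1-2e_2\\
A_2x&0&0&0&0&-e_3&e_2
\end{array}
\end{equation}
Both are skew-adjoint, and any product of three of them is zero. They commute: $A_1A_2$ and $A_2A_1$ both send $f_2$ to $-e_2$ and kill the other basis vectors. Therefore,
$$g(s):=\exp(2s_1A_1+2s_2A_2)$$
defines an action of $\RR^2$ on $U^3_\RR$ by isometries that fix $e_1$ and $e_2$. For $n\in\ZZ^2$, the isometry $g(n)$ is integral, since $\exp(2A)=1+2A+2A^2$ whenever $A^3=0$. Define $\rho\colon\ZZ^2\to\OO(\Lambda)$ by
$$\rho(n):=g(n)\mbox{ on }U^3,\qquad\rho(n):=(-1)^{n_1}\mbox{ on }E.$$
Finally, let $w_0:=e_3+\frac12f_3$. Then $w_0\cdot w_0=1$ and $2A_jw_0=e_j$. Hence,
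\begin{equation}\label{e:w}
w(s):=g(s)w_0=w_0+s_1e_1+s_2e_2.
\end{equation}

\begin{lemma}\label{l:invariants}
The subspace of $\Lambda_\RR/\RR e_1$ fixed by $\rho(1,0)$ is spanned by $w_0$ and $e_2$.
\end{lemma}

\begin{proof}
A fixed vector has no component in $E_\RR$. Since $A_1$ is nilpotent, the fixed space of $\exp(2A_1)$ on $U^3_\RR/\RR e_1$ is the kernel of $A_1$. By \eqref{e:table},
$$A_1\Big(\sum_jx_je_j+y_jf_j\Big)\equiv(x_3-2y_3)e_2+(2y_2-y_1)e_3-y_2f_3\pmod{\RR e_1}.$$
This vanishes exactly if $y_1=y_2=0$ and $x_3=2y_3$.
\end{proof}

To apply Theorem~\ref{t:torelli}, we must complete $w(s)$ to a positive three-plane that avoids the roots. This takes some care, because many roots are orthogonal to $w(s)$ for all $s$.

\begin{lemma}\label{l:frames}
There exist smooth maps $\eta,\kappa\colon\RR^2\to\Lambda_\RR$ so that the following hold for all $s\in\RR^2$.
\begin{enumerate}
\item $\eta(s+n)=\rho(n)\eta(s)$ and $\kappa(s+n)=\rho(n)\kappa(s)$ for all $n\in\ZZ^2$.
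\item The vectors $w(s),\eta(s),\kappa(s)$ span a positive definite three-plane.
\item No root is orthogonal to this three-plane.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $(\eta_0,\kappa_0,v)\in U^3_\RR\times U^3_\RR\times E_\RR$, define
$$\eta(s):=g(s)\eta_0+\cos(\pi s_1)\,v\quad\mbox{and}\quad\kappa(s):=g(s)\kappa_0+\sin(\pi s_1)\,v.$$
Claim (1) is immediate. The Gram matrix of $w(s),\eta(s),\kappa(s)$ differs from that of $w_0,\eta_0,\kappa_0$ by entries of size at most $|v\cdot v|$. So Claim (2) holds for all $s$ if the parameters lie in a small neighbourhood of $(e_1+f_1,\,e_2+f_2,\,0)$.

There are countably many roots. Hence it suffices to fix a root $\delta=\delta_U+\delta_E$, and to show that the parameters for which $\delta$ is orthogonal to $w(s)$, $\eta(s)$ and $\kappa(s)$ for some $s$ form a set of measure zero.

Assume first that $\delta$ is orthogonal to $e_1$, $e_2$ and $w_0$. Then
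$$\delta_U=m_1e_1+m_2e_2+y(f_3-2e_3)$$
for some integers $m_1,m_2,y$, and so $-2=-4y^2+\delta_E\cdot\delta_E$. Since $E$ is negative definite, $y=0$ and $\delta_E\neq0$. Thus $g(s)$ fixes $\delta_U$, and the equations $\eta(s)\cdot\delta=\kappa(s)\cdot\delta=0$ imply that
$$(\eta_0\cdot\delta_U)^2+(\kappa_0\cdot\delta_U)^2=(v\cdot\delta_E)^2.$$
This is a non-trivial polynomial condition on the parameters, and it does not involve $s$.

Otherwise, $\delta_U\neq0$, and by \eqref{e:w} the set $\ell:=\{s\mid w(s)\cdot\delta=0\}$ is a line or is empty. For each $s$, the equations $\eta(s)\cdot\delta=\kappa(s)\cdot\delta=0$ define a subspace of codimension two in the space of parameters, which depends smoothly on $s$. The union of these subspaces over $s\in\ell$ has measure zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:betti}]
By Corollary~\ref{c:blowup}, it suffices to consider $b=2$. Apply the Gram--Schmidt process to the vectors in Lemma~\ref{l:frames}, to obtain an orthonormal frame $w(s),\eta'(s),\kappa'(s)$. Let $\Omega(s):=w(s)+i\eta'(s)$. Then $s\mapsto([\Omega(s)],\kappa'(s))$ is a smooth map from $\RR^2$ to $\cK$ that is equivariant with respect to $\rho$. By Theorem~\ref{t:torelli}, we obtain a smooth family of marked K3 surfaces over $\RR^2$ with an action of $\ZZ^2$.

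The fibre over $s$ has a unique holomorphic two-form in the class $\Omega(s)$. Its real part $\sigma_s$ is a symplectic form in the class $w(s)$. These forms depend smoothly on $s$, and by uniqueness they are preserved by $\ZZ^2$. Dividing by $\ZZ^2$, we get a bundle $N\to\TT^2$. The classes $e_1$ and $e_2$ are invariant under its monodromy, and \eqref{e:DH} holds by \eqref{e:w}. Let $(M,\omega)$ be the closed, connected eight-manifold given by Proposition~\ref{p:suspension}.

Consider the action of the second circle. It is free, and it has the moment map $s_2\colon M\to\SS^1$, whose level sets are connected. Since a K3 surface is simply connected, the Poincar\'e dual of $f_2$ is spherical. It pairs with $(e_1,e_2)$ to give $(0,1)$, and so the orbits are contractible.

A reduced space $X$ of this circle action fibres over the $s_1$-circle. The fibre $Q$ is the circle bundle over a K3 surface with Euler class $e_1$. By the Gysin sequence,
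$$H^1(Q;\RR)=0\quad\mbox{and}\quad H^2(Q;\RR)=\Lambda_\RR/\RR e_1,$$
and the monodromy acts on the latter by $\rho(1,0)^{\pm1}$. By the Wang sequence, $H^2(X;\RR)$ is the fixed subspace. Hence $b_2(X)=2$ by Lemma~\ref{l:invariants}.
\end{proof}

\begin{remark}\label{r:lefschetz}
A reduced space $X^{2d}$ with $b_2(X)=2$ is necessarily far from K\"ahler. In the notation of Proposition~\ref{p:lower}, the volume $(a+te)^d$ is a periodic polynomial in $t$, and hence is constant. So $e\,a^{d-2}$ pairs trivially with $a$ and $e$, which span $H^2(X;\RR)$. Therefore $e\,a^{d-2}=0$, and the hard Lefschetz property fails.
\end{remark}

\section{Tame Twists along a Neck}\label{s:necks}

We now turn to actions on six-manifolds. Here we replace the Torelli theorem by a local construction, which works inside a symplectic sum.

\begin{theorem}\label{t:six}
Consider the reduced spaces of free symplectic circle actions with contractible orbits on closed, connected six-manifolds.
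\begin{enumerate}
\item Every finitely presented group is the fundamental group of such a reduced space.
\item Every integer $b\geq14$ is the second Betti number of such a reduced space.
\end{enumerate}
\end{theorem}

\begin{definition}\label{d:neck}
A {\bf neck} in a symplectic four-manifold $(X,\sigma)$ is an open subset identified with $\TT^2\times(-2\varepsilon,2\varepsilon)\times\SS^1$ in such a way that
$$\sigma=c\,dy_1\wedge dy_2+dr\wedge d\vartheta$$
for some $c>0$. The neck is {\bf spherical} if both of the loops $\{y_1=0,\ r=\pm\varepsilon,\ \vartheta=0\}$ are null-homotopic in the complement of $\{|r|<\varepsilon\}$.
\end{definition}

The twist in the next lemma is a smooth analogue of translation by a section of an elliptic fibration. Usher \cite{U} has perturbed symplectic forms in such necks for a different purpose.

\begin{lemma}\label{l:neck}
Let $(X,\sigma)$ be a closed, connected symplectic four-manifold with a spherical neck. After rescaling $\sigma$, it is a reduced space of a free symplectic circle action with contractible orbits on a closed, connected six-manifold.
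\end{lemma}

\begin{proof}
Rescale so that $c=1$. Let $f\colon\RR\to\RR$ be a smooth function that is $0$ for $r\leq-\varepsilon/2$ and $1$ for $r\geq\varepsilon/2$. On the neck, define
$$\varphi(y_1,y_2,r,\vartheta):=(y_1+f(r),y_2,r,\vartheta)\quad\mbox{and}\quad F:=df\wedge dy_2.$$
Extend $\varphi$ by the identity and $F$ by zero, and let $\sigma_t:=\sigma+tF$. Since $\sigma\wedge F=0$ and $F\wedge F=0$, the form $\sigma_t$ is symplectic for all $t\in\RR$. Moreover, $\varphi^*\sigma_t=\sigma_{t+1}$. Thus these forms descend to the fibres of
$$N:=(X\times\RR)\big/\big((x,t+1)\sim(\varphi(x),t)\big).$$

The form $F$ represents the Poincar\'e dual $e$ of the suitably oriented torus $\{r=0,\ y_2=0\}$. Since $\varphi$ preserves this torus and its orientation, $e\in H^2(X;\ZZ)$ is invariant, and \eqref{e:DH} holds. Finally, the integral of $F$ over the cylinder $\{y_1=0,\ |r|\leq\varepsilon,\ \vartheta=0\}$ is $\pm1$. Since the neck is spherical, we can cap off this cylinder by two discs on which $F$ vanishes. The claim now follows from Proposition~\ref{p:suspension}.
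\end{proof}

We need the following facts from Gompf's paper \cite{Go}.
\begin{itemize}
\item Two symplectic four-manifolds can be summed along symplectic tori with trivial normal bundles and equal areas, using any framings. The sum contains a neck, whose product structure is given by the framings.
\item The rational elliptic surface $E(1)$ is K\"ahler, and the complement of a smooth fibre is simply connected.
\item Every finitely presented group is the fundamental group of a closed symplectic four-manifold $V$ obtained from the product of a surface and a torus by summing with one or more copies of $E(1)$ along smooth fibres.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t:six}]
Let $V$ be Gompf's manifold with the given fundamental group. In one of the summands $E(1)$, choose a closed disc $D\subset\CC\PP^1$ of regular values whose interior contains the projection of the region removed in the sum. Let $T\subset V$ be a fibre over another interior point of $D$, framed by the fibration. Any loop in a nearby fibre can be moved, through fibres other than $T$, into the preimage of $\CC\PP^1\smallsetminus D$. This preimage is simply connected. Hence such a loop is null-homotopic in $V\smallsetminus T$.

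Let $X$ be the sum of $V$ along $T$ with a further, suitably scaled, copy of $E(1)$. By van Kampen's theorem, $\pi_1(X)$ is the quotient of $\pi_1(V)$ by the normal closure of the image of $\pi_1(T)$, and so $\pi_1(X)\cong\pi_1(V)$. The neck of this last sum is spherical: on one side by the previous paragraph, and on the other because that side is simply connected. So Claim (1) follows from Lemma~\ref{l:neck}.

Next, let $X$ be the sum of $\TT^2\times\TT^2$, with a product form, and $E(1)$ along $\TT^2\times\{z\}$. Let $A\subset\TT^2$ be a thin annulus around a non-separating circle, away from $z$. Then $\TT^2\times A$ is a neck in $X$. The complement of $A$ is connected, so both loops in Definition~\ref{d:neck} can be moved into the simply connected summand without crossing the neck. Thus the neck is spherical. Since $\chi(X)=12$ and $\pi_1(X)\cong\ZZ^2$, we have $b_2(X)=12-2+4=14$. Claim (2) now follows from Lemma~\ref{l:neck} and Corollary~\ref{c:blowup}.
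\end{proof}

\begin{remark}\label{r:elliptic}
For $n\geq2$, the elliptic surface $E(n)$ is the sum of $E(n-1)$ and $E(1)$, and both sides of the neck are simply connected. So $E(n)$ is a reduced space. The case $n=2$ is the K3 surface. For $n\geq3$ we have $b^+=2n-1>3$, and so these simply connected examples are not blow-ups of K3 surfaces.
\end{remark}

\section{Adding Fixed Points and Exceptional Orbits}\label{s:orbits}

If an action on a connected manifold has a fixed point, then all its orbit maps are null-homotopic. However, the orbit map of a point with stabiliser $\ZZ_m$ runs $m$ times around its orbit. So the orbit itself could have order $m$ in the fundamental group. We show that this happens.

\begin{theorem}\label{t:orbits}
For every integer $m\geq2$, there exists a symplectic circle action on a closed, connected six-dimensional symplectic manifold $M$ so that the following hold.
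\begin{enumerate}
\item The fixed set is finite and non-empty.
\item There is an orbit whose inclusion represents an element of order $m$ in $\pi_1(M)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:tori}
Given $1\leq k\leq n-2$, there exists an effective symplectic $\TT^k$-action on a closed, connected $2n$-manifold with a non-empty finite fixed set and a non-contractible orbit.
\end{corollary}

\begin{proof}
Consider $M\times(S^2)^{n-3}$. Let the first circle act on $M$ and rotate $n-2-k$ of the spheres. Let each of the other $k-1$ circles rotate one of the remaining spheres. The product of the orbit in Claim (2) with a pole in each sphere is a non-contractible orbit.
\end{proof}

By \cite{HK}, no such action exists if $k\geq n-1$. An action as in Theorem~\ref{t:orbits} cannot be Hamiltonian, again by \cite{HK}. Non-Hamiltonian actions with isolated fixed points were first constructed by Tolman \cite{T}, using the tame machinery of \cite{TW}; see also \cite{JT}. We need an example that contains a large product region, and so we build one directly.

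Let $\TT^4$ have coordinates $x,y\in\RR^2/\ZZ^2$ and the symplectic form
$$dx\wedge dy:=dx_1\wedge dy_1+dx_2\wedge dy_2.$$
Fix $v:=(1,-1)\in\ZZ^2$, and let the circle act by $t\cdot(x,y)=(x,y+tv)$. Let $\Gamma$ be the group of linear symplectic automorphisms of $\TT^4$ that fix the vector $(0,v)$, that is, that commute with the action. Elements of $\Gamma$ preserve the generator of the action and the differential of its moment map; we ask them to preserve no complex structure. For each symmetric integral $2\times2$ matrix $B$, the group $\Gamma$ contains
$$\mu_B(x,y):=(x,y+Bx).$$
Note that $\mu_{B+B'}=\mu_B\mu_{B'}$.

The fixed points will lie in a toric cap. It is a symplectic version of Mumford's degeneration of abelian surfaces \cite{Mu}, obtained by symplectic cutting \cite{Le}.

\begin{lemma}\label{l:cap}
Let $B:=12\mat2112$. There exists a compact, connected symplectic six-manifold $C$ with boundary, and a symplectic circle action on $C$ with a non-empty finite fixed set, so that a collar of the boundary is equivariantly symplectomorphic to
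$$\big(\TT^4\times(0,1]\times\RR\big)\big/\big((x,y,r,\vartheta)\sim(x,y+Bx,r,\vartheta+1)\big)$$
with the form $dx\wedge dy+dr\wedge d\vartheta$.
\end{lemma}

\begin{proof}
Define $h\colon\RR^2\to\RR$ by
\begin{equation}\label{e:h}
h(x):=\max_{a\in\ZZ^2}\Big(a\cdot x-\tfrac12\,a\cdot B\inv a\Big)
=\tfrac12\,x\cdot Bx-\tfrac12\min_{a\in\ZZ^2}\,(a-Bx)\cdot B\inv(a-Bx).
\end{equation}
The last term is $\ZZ^2$-periodic in $x$. The quadratic form $a\cdot B\inv a$ is a multiple of $a_1^2-a_1a_2+a_2^2$, which defines the hexagonal lattice. Hence, the domains of linearity of $h$ are hexagons indexed by $a\in\ZZ^2$. Three of them meet at each vertex, and the differences of their indices are $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,1)$.

Let $\Delta:=\{(x,z)\in\RR^2\times\RR\mid z\geq h(x)\}$. Its facets have the normals $(-a,1)$, and the three normals at each vertex form a basis of $\ZZ^3$. Give $\RR^3\times\TT^3$ the coordinates $(x,z,u,\vartheta)$ and the form $dx\wedge du+dz\wedge d\vartheta$. Cutting along the facets of $\Delta$ gives a non-compact symplectic toric manifold $Y$ with moment image $\Delta$; see \cite{Le,KL}. Let the circle act on $Y$ by $u\mapsto u+tv$. The edges of $\Delta$ project to segments in the directions $(0,1)$, $(1,0)$ and $(1,-1)$, none of which is orthogonal to $v$. Hence the fixed points of this circle are exactly the points over the vertices of $\Delta$.

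Let $\lambda\in\ZZ^2$ act on $\RR^3\times\TT^3$ by
$$(x,z,u,\vartheta)\mapsto\big(x+\lambda,\ z+B\lambda\cdot x+\tfrac12\lambda\cdot B\lambda,\ u-\vartheta B\lambda,\ \vartheta\big).$$
This is the cotangent lift of an integral affine map of $\RR^3$. It preserves the function $r:=z-\frac12x\cdot Bx$, and so it preserves $\Delta$ by \eqref{e:h}. Thus $\ZZ^2$ acts symplectically on $Y$. This action commutes with the circle. It is free and properly discontinuous, since it translates $x$. By \eqref{e:h}, $r$ is bounded below on $\Delta$. Hence
$$C:=\{r\leq1\}/\ZZ^2\subset Y/\ZZ^2$$
is compact and connected, and it has a non-empty finite fixed set.

By \eqref{e:h}, the region $\{r>0\}$ lies over the interior of $\Delta$, and so it is not affected by the cuts. On this region, lift $\vartheta$ to a real coordinate and set $y:=u+\vartheta Bx$. Then $y$ is invariant under $\ZZ^2$, and it changes by $Bx$ when $\vartheta$ increases by $1$. Since $B$ is symmetric,
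$$dx\wedge dy+dr\wedge d\vartheta=dx\wedge du+(Bx\cdot dx)\wedge d\vartheta+dr\wedge d\vartheta=dx\wedge du+dz\wedge d\vartheta.$$
The circle acts by $y\mapsto y+tv$. So $\{0<r\leq1\}/\ZZ^2$ is the required collar.
\end{proof}

To close up the cap, we cancel its monodromy against commutators, as is customary for fibrations over surfaces of higher genus.

\begin{lemma}\label{l:commutators}
If the symmetric integral matrix $B$ is divisible by $12$, then $\mu_B\in[\Gamma,\Gamma]$.
\end{lemma}

\begin{proof}
Given $A\in\GL_2(\ZZ)$, the map $\nu_A(x,y):=((A^T)\inv x,Ay)$ is symplectic, and $\nu_A\mu_B\nu_A\inv=\mu_{ABA^T}$. Since $v$ is primitive, we may conjugate and assume that $v=(1,0)$.

Take $A=\mat1101$. Then $\nu_A\in\Gamma$, and so $\mu_{AB'A^T-B'}$ is a commutator in $\Gamma$ for every symmetric integral $B'$. The choices $B'=\mat0001$ and $B'=\mat0110$ give the matrices $\mat1110$ and $\mat2000$. Moreover, $\Gamma$ contains the copy of $\SL_2(\ZZ)$ that acts on $(x_2,y_2)$, whose abelianisation is $\ZZ_{12}$. This gives the matrix $\mat000{12}$. Every symmetric matrix divisible by $12$ is an integral combination of these three.
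\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:orbits}]
Let $B$ and $C$ be as in Lemma~\ref{l:cap}. By Lemma~\ref{l:commutators}, there exist a compact, connected, oriented surface $\Sigma$ with one boundary circle and a flat $\TT^4$-bundle over $\Sigma$, with monodromy in $\Gamma$, that agrees along the boundary with the flat bundle in Lemma~\ref{l:cap}. The form $dx\wedge dy$ and the circle action are well defined on this bundle. Add the pull-back of an area form on $\Sigma$ that equals $dr\wedge d\vartheta$ on a collar $\{1\leq r<1+\varepsilon\}$, and glue in $C$. The result is a closed, connected symplectic six-manifold $M_0$ with a symplectic circle action whose fixed set is finite and non-empty.

Over a closed disc $D$ in the interior of $\Sigma$, the manifold $M_0$ is the product $\TT^4\times D$. Let $M_1\subset M_0$ be the complement of the interior of this product. We now perform two logarithmic transforms in the direction of the action.

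Let $R$ be the rotation of $S^2$ by $2\pi/m$. Let $\widehat D\subset S^2$ be the complement of $m$ open discs with disjoint closures that $R$ permutes cyclically; thus $\widehat D$ contains both poles. Identify a collar of one boundary circle of $\widehat D$ with a collar of $\partial D$ in $D$, and choose an $R$-invariant area form on $\widehat D$ that agrees there with the area form on $D$. Define
$$\gamma\colon\TT^4\times\widehat D\to\TT^4\times\widehat D,\qquad\gamma(x,y,w):=\big(x,\,y+v/m,\,Rw\big).$$
Then $\gamma$ generates a free symplectic $\ZZ_m$-action that commutes with the circle. Attach a copy of $M_1$ to $\TT^4\times\widehat D$ along the chosen boundary component, and attach $m-1$ further copies along the others, by composing the attaching map with the powers of $\gamma$. We obtain a closed, connected symplectic manifold $\widetilde M$ with a symplectic circle action. The free $\ZZ_m$-action extends to $\widetilde M$, permuting the copies of $M_1$. Let
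$$M:=\widetilde M/\ZZ_m.$$
The circle has no fixed points in $(\TT^4\times\widehat D)/\ZZ_m$. So its fixed set in $M$ is the same as in $M_1$, which proves Claim (1).

Let $\widetilde q\in\TT^4\times\widehat D$ lie over a pole, and let $q\in M$ be its image. The stabiliser of $q$ is $\frac1m\ZZ/\ZZ$. So the inclusion of its orbit is the loop $\alpha(t):=t\cdot q$, for $0\leq t\leq1/m$. This loop lifts to a path in $\widetilde M$ from $\widetilde q$ to $\gamma(\widetilde q)$. Hence, the homomorphism $\pi_1(M)\to\ZZ_m$ defined by the covering sends $[\alpha]$ to a generator. On the other hand, $\alpha^m$ is the orbit map of $q$, which is null-homotopic because $M$ is connected and has a fixed point. Therefore $[\alpha]$ has order exactly $m$. This proves Claim (2).
\end{proof}

\begin{remark}\label{r:nofixed}
Contractible and non-contractible orbits can also coexist without fixed points. Let $K$ carry a free action with contractible orbits, as in Theorem~\ref{t:six}, and let the circle act on $M\times K$ by $t\cdot(q,k)=(t\cdot q,\,mt\cdot k)$. This action is locally free and its orbit maps are null-homotopic, so its free orbits are contractible. For $q$ as in the proof above, the orbit of $(q,k)$ has order $m$ in the fundamental group.
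\end{remark}

\end{document}
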